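\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\FL}{\mathcal FL}
\newcommand{\G}{\mathbf G}
\newcommand{\V}{\mathbf V}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\Y}{\mathcal Y}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\cc}{\mathbf c}
\newcommand{\mm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\ld}{\lambda}
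\newcommand{\om}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\ft}{\widehat}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Sharp well-posedness for gBO in Fourier-Lebesgue spaces]{Sharp local well-posedness of the generalized Benjamin-Ono equations on the circle in Fourier-Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k\ge3$, we solve the periodic generalized Benjamin-Ono equation with nonlinearity $\partial_x(u^k)$ down to its scaling exponent. After a spatial translation, the equation is locally well-posed in the Fourier-Lebesgue space $\FL^{s,\infty}(\T)$ for all $s>1-\frac1{k-1}$. Norm inflation occurs at $s=1-\frac1{k-1}$. Well-posedness was known in $H^{1/2}(\T)$ for $k=3$ and in $H^{3/4}(\T)$ for $k\ge4$. The proof exponentiates the paracontrolled ansatz of Deng-Nahmod-Yue and Chapouto, and controls the resulting infinite expansion by an algebra of pointwise majorants.
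\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Generalized Benjamin-Ono equation}
This paper concerns real-valued solutions of the generalized Benjamin-Ono equation (gBO) on $\T=\R/(2\pi\Z)$:
\begin{equation}\label{gbo}
\begin{cases}
\partial_tu+\mathcal H\partial_x^2u=\pm\partial_x(u^k),\\
u|_{t=0}=u_0.
\end{cases}
\end{equation}
Here $\mathcal H$ is the Hilbert transform, with symbol $-i\operatorname{sgn}n$. For $k=2$ this is the integrable Benjamin-Ono model of internal waves. We take $k\ge3$, where no integrable structure is known. The case $k=3$ is the modified Benjamin-Ono equation (mBO).

Let $\mathbf P_0$ denote the spatial mean. As for the generalized KdV equations \cite{St,CKSTT}, the translation
\begin{equation}\label{transl}
u(t,x)\longmapsto u\Big(t,x\mp k\int_0^t\mathbf P_0(u^{k-1})(t')\,dt'\Big)
\end{equation}
is a bijection from smooth solutions of \eqref{gbo} to smooth solutions of the renormalized equation
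\begin{equation}\label{ren}
\partial_tu+\mathcal H\partial_x^2u=\pm\partial_x\big(u^k-k\mathbf P_0(u^{k-1})u\big).
\end{equation}

We ask whether the periodic local theory can reach the regularity predicted by scaling. The known well-posedness results, recalled below, miss it by more than a quarter of a derivative for every $k\ge3$. We work in the Fourier-Lebesgue spaces, with norms
\[
\|u_0\|_{\FL^{s,p}}=\|\jb n^s\ft u_0(n)\|_{\ell^p_n},\qquad \jb n=\max(1,|n|).
\]
On the line, \eqref{gbo} is invariant under $u\mapsto a^{1/(k-1)}u(a^2t,ax)$. The critical exponent for $\FL^{s,p}$ is therefore $s_k-\frac1p$, where
\[
s_k=1-\frac1{k-1}.
\]
For $p=\infty$ we show that $s_k$ is the exact threshold. We begin with the negative statement, which includes the endpoint.

\begin{theorem}\label{th:ill}
Let $k\ge3$ and $\frac14<s\le s_k$. For every $\eta>0$ there are $t_0\in(0,\eta)$ and a smooth solution of \eqref{gbo} on $[0,t_0]$ such that
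\[
\|u(0)\|_{\FL^{s,\infty}}\le\eta,\qquad\|u(t_0)\|_{\FL^{s,\infty}}\ge\eta^{-1}.
\]
\end{theorem}

Translations preserve these norms, so the same is true of \eqref{ren}. Our main result covers every $s>s_k$.

\begin{theorem}\label{th:lwp}
Let $k\ge3$, $1\le p\le\infty$ and $s>s_k+\frac1p$. Let $\mathcal B$ be a closed ball centered at $0$ in the real-valued space $\FL^{s,p}(\T)$. There is $T>0$ with the following properties.
\begin{enumerate}
\item[(i)] For smooth $u_0\in\mathcal B$, the smooth solution of \eqref{ren} exists on $[-T,T]$.
\item[(ii)] Every $u_0\in\mathcal B$ is the initial datum of a distributional solution
\[
u\in L^\infty([-T,T];\FL^{s,p})\cap L^{2k-2}([-T,T]\times\T)
\]
of \eqref{ren}, characterized as follows. Whenever smooth data in $\mathcal B$ converge to $u_0$ as distributions, their solutions converge to $u$ in $C([-T,T];\FL^{s',\infty})$ for all $s'<s$.
\item[(iii)] The map $u_0\mapsto u$ is Lipschitz from $\mathcal B$ to $L^\infty([-T,T];\FL^{s,p})$. If $\jb n^s\ft u_0(n)\to0$, which is automatic for $p<\infty$, then $u\in C([-T,T];\FL^{s,p})$.
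\end{enumerate}
\end{theorem}

Undoing \eqref{transl} gives a statement for the original equation.

\begin{corollary}\label{cor}
Parts {\rm(i)} and {\rm(ii)} of Theorem~\ref{th:lwp} hold for \eqref{gbo}. For $p<\infty$, its solution map is continuous from $\mathcal B$ to $C([-T,T];\FL^{s,p})$.
\end{corollary}

\begin{remark}
(i) The space $\FL^{s,\infty}$ scales like $H^{s-1/2}$, and it embeds in $H^r$ only for $r<s-\frac12$. For mBO we thus come arbitrarily close to the scale of $L^2$.

(ii) The admissible data include all functions of bounded variation, and singularities $|x|^{-\alpha}$ with $\alpha<\frac1{k-1}$. They also include, almost surely, the Gaussian series $\sum g_n\jb n^{-a}e^{inx}$ with $a>s_k$. For mBO, the excluded value $a=\frac12$ is that of the Gibbs measure.
\end{remark}

We now recall earlier work. For $k=2$, G\'erard-Kappeler-Topalov \cite{GKT} used integrability to prove well-posedness in $H^s(\T)$ in the whole subcritical range $s>-\frac12$. For periodic mBO, Guo-Lin-Molinet \cite{GLM} proved well-posedness in $H^{1/2}$, and Schippa \cite{Sch} obtained a priori bounds and existence for $s>\frac14$. For $k\ge4$, Molinet-Ribaud \cite{MR} proved local well-posedness in $H^1(\T)$. Kim-Schippa \cite{KS} lowered this to $H^{3/4}(\T)$ and proved existence for $s>\frac12$. Molinet-Tanaka \cite{MT} proved unconditional well-posedness in $H^{3/4}(\T)$. To our knowledge, for $k\ge3$ no periodic well-posedness result was available in any space scaling below $H^{1/2}$.

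On the line, local smoothing gives more. Kenig-Takaoka \cite{KeT} solved mBO in $H^{1/2}(\R)$. Vento \cite{V} obtained $s>\frac13$ for $k=4$ and reached the critical Sobolev space for $k\ge5$.

On the circle, Fourier-Lebesgue spaces have been used to approach scaling for other equations. Deng-Nahmod-Yue \cite{DNY}, improving on Gr\"unrock-Herr \cite{GH}, solved the derivative Schr\"odinger equation in $\FL^{1/2,p}$ for all $p<\infty$. Chapouto \cite{Ch} adapted their method to the modified KdV equation. These two papers, both on cubic equations, are the closest to ours. For generalized KdV equations, Chapouto-Kishimoto \cite{CK} obtained a range of Fourier-Lebesgue spaces which stops short of scaling.

\begin{remark}
Our sharpness statement concerns $p=\infty$. For finite $p$, the exponent $s_k+\frac1p$ approaches the critical one as $p\to\infty$, but we do not claim that it is optimal. Theorem~\ref{th:lwp} does not contain the Sobolev results above. Uniqueness is meant in the sense of part (ii).
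\end{remark}

\subsection{Outline of the strategy}
In \cite{DNY,Ch}, the solution is sought in the form $u=w+\G(w,u,u)$. The center $w$ is more regular in time than $u$, and $\G$ is a modified Duhamel operator whose kernel gains the inverse of the resonance function. The equation for $w$ is closed by inserting the ansatz a second time. We follow this plan, with three changes.

First, let $V=\pm ku^{k-1}$. When a wave of frequency $n$ meets a low frequency $q$ of $V$, the resonance function has size $|nq|$. Hence $\G$ has order zero, and a single correction gains nothing. We set instead
\[
u=e^{\G}w .
\]
To leading order, $e^{\G}$ is Tao's gauge transform \cite{Tao}; paradifferential versions of it appear in \cite{BP,HIKK}. As observed in \cite{KS}, for $k\ge4$ the time derivative of the usual phase produces harmful high-high to low interactions. Our $\G$ involves only the part of $V$ with time frequency much smaller than $|nq|$, and it divides by the exact resonance function. No time derivative of the phase then occurs.

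Second, we record the structure of $u$ by a pointwise bound $|\ft u|\le W*A$ on its space-time Fourier coefficients. The function $W$ is concentrated near the characteristic curve and plays the role of the center. The function $A$ dominates all products of factors $\partial_x^{-1}(u^{k-1})$, nested to any depth. The main point, Lemma~\ref{lm:flat}, is that the nesting can be undone. Every such expression is dominated by convolutions of two elementary objects, which we call leaves and bonds. The use of absolutely convergent expansions is in the spirit of Christ \cite{Chr}.

Third, convolutions of any length are estimated by one count. After pairs of opposite frequencies are removed, any three frequencies are almost determined by the others, by Bourgain's divisor argument \cite{Bo}. When the derivative falls on $A$, we expand $A$ once more. This is the partial second iteration, and it produces terms of degree $2k-1$ with no derivative.

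\subsection{Outline of the paper}
Section~\ref{sec:pre} defines the majorants and the function spaces. Section~\ref{sec:G} introduces $\G$ and estimates the relevant kernels. In Section~\ref{sec:sys} we set up the system for $(u,w)$ and deduce Theorem~\ref{th:lwp} and Corollary~\ref{cor} from two propositions. These are proved in Sections~\ref{sec:alg} and~\ref{sec:mult}. Appendix~\ref{app} proves Theorem~\ref{th:ill}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations and function spaces}
Let $\varphi:\R\to[0,1]$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
\[
\om(n)=n|n|,\qquad L=\partial_t+\mathcal H\partial_x^2,\qquad S(t)=e^{-t\mathcal H\partial_x^2}.
\]
Since $S(t)$ is $2\pi$-periodic, we work with functions on $\T^2$ and write
\[
u(t,x)=\sum_{\xi=(n,\tau)\in\Z^2}\ft u(\xi)e^{i(nx-\tau t)},\qquad\ld=\tau-\om(n),\qquad|\xi|=|n|+|\tau|.
\]
Thus $L$ has symbol $-i\ld$. The symbol $*$ denotes convolution on $\Z^2$. For a function $F$ on $\Z^2$, the expressions $\jb nF$ and $\jb\ld F$ are pointwise products.

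Let $m=k-1$. Given $s$ and $p$ as in Theorem~\ref{th:lwp}, fix $0<\eps\le\frac1{4m}$, $\rho>\frac1p$ and $0<\kappa\le\frac14$ such that, with
\[
\gamma=\frac{1-\eps}m,\qquad\dl=\frac\eps{20},\qquad\s=1-\gamma+\eps,
\]
we have $\s+\rho+\kappa<s$. Note that $\gamma<\frac12<\s<1$. Define
\begin{gather*}
h(\ell)=\jb\ell^{-1-\dl},\qquad W(\xi)=\jb n^{-\s}h(\ld),\\
\beta(b,b')=\jb{b+b'}^{-1}\max(\jb b,\jb{b'})^{-1-\eps}.
\end{gather*}

\begin{definition}
A \emph{configuration} $\cc$ of length $J\ge3$ consists of $J$ \emph{leaves} $a_i\in\Z$, $J$ \emph{bonds} $(b_i,b_i')\in\Z^2$ and a \emph{modulation} $\ell\in\Z$. The $3J$ integers $a_i,b_i,b'_i$ are its \emph{frequencies}. Its output and weight are
\begin{align*}
\xi(\cc)&=\Big(\sum_i(a_i+b_i+b_i'),\ \ell+\sum_i\big(\om(a_i)+\om(b_i)+\om(b_i')\big)\Big),\\
\wt(\cc)&=h(\ell)\prod_i\jb{a_i}^{-1-\eps}\beta(b_i,b_i').
\end{align*}
Let $K_1\ge K_2\ge\cdots$ list the numbers $\jb{a_i}$, followed by ones. For $0\le j\le2m+1$, set
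\[
\Pi_j(\cc)=(K_1\cdots K_j)^\gamma,\qquad M^j_J(\xi)=\sum_{\xi(\cc)=\xi}\wt(\cc)\,\Pi_j(\cc),
\]
where the sum is over configurations of length $J$, and $\Pi_0=1$.
\end{definition}

A zero leaf and a zero bond have weight one, so $M^j_J$ increases with $J$. It also increases with $j$, is even in $\xi$, and satisfies $M^1_3\ge W>0$. Since $h*h\les h$ on $\Z$, concatenating configurations gives
\begin{equation}\label{conc}
M^i_J*M^j_{J'}\les M^{i+j}_{J+J'},
\end{equation}
uniformly in $J$ and $J'$.

\begin{definition}
Let $R=R(k,\eps)$ be a large number, fixed in Section~\ref{sec:alg}. The spaces $\M^j$, $\E$ and $\Y$ of functions on $\Z^2$ have the norms
\begin{align*}
\|F\|_{\M^j}&=\inf\Big\{\sum_Jc_JR^J:\ |F|\le\sum_Jc_JM^j_J,\ c_J\ge0\Big\},\\
\|A\|_{\E}&=\|\jb nA\|_{\M^m},\\
\|F\|_{\Y}&=\inf\big\{\|A\|_\E:\ |F|\le W*A,\ A\ge0\big\}.
\end{align*}
\end{definition}

These norms are monotone and countably subadditive, and they dominate the supremum norm by Proposition~\ref{prop:alg}. Hence the spaces are complete. By \eqref{conc}, $\M^i*\M^j\subset\M^{i+j}$. All inclusions of this kind are meant with the corresponding norm bounds. The space $\E$ contains $\one_{n=0}h(\tau)$ and every finitely supported function.

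\begin{definition}
A \emph{weight} is a function $\mu$ on $\Z$ such that
\begin{equation}\label{mu}
\mu(n)\ge\mu_0(n):=\jb n^{\rho+\kappa},\qquad\mu(n+n')\le2^{2s+3}\mu(n)\jb{n'}^\rho\ \text{ for }|n'|\le|n|.
\end{equation}
With $\varrho(\xi)=\mu(n)+\jb\tau^{\kappa/2}$, we set
\[
\|g\|_\mu=\sup_n\mu(n)\jb n^\s|\ft g(n)|,\qquad\|u\|_{Y_\mu}=\|\varrho\,\ft u\|_\Y,\qquad\|F\|_{Z_\mu}=\|\jb\ld^{-1}\varrho\,\ft F\|_\Y .
\]
\end{definition}

These norms measure data, solutions and forcing terms, respectively. No constant below depends on $\mu$.

\subsection{Nonlinearity and notion of solution}
Let $\NN(u)$ be the right-hand side of \eqref{ren}. For $\xi_1,\dots,\xi_k\in\Z^2$, write
\begin{equation}\label{qi}
\xi'=(n',\tau')=\xi_1+\dots+\xi_k,\qquad(q_i,\nu_i)=\xi'-\xi_i .
\end{equation}
We say that $F$ has \emph{multiplier} $\mm$ if $\ft F(\xi')=\sum\mm(\xi_1,\dots,\xi_k)\prod_i\ft u(\xi_i)$, the sum being over $\xi_1+\dots+\xi_k=\xi'$. Then $\NN(u)$ has multiplier
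\begin{equation}\label{Nmult}
\pm in'\Big(1-\sum_{j=1}^k\one_{q_j=0}\Big).
\end{equation}

We will construct a function $u$ on $\T^2$ with $u(0)=u_0$ and $Lu=\NN(u)$ in the sense of distributions for $|t|<T$. For $|t|\le\pi$, define the Duhamel operator by
\[
\D F=\sum_ne^{i(nx-\om(n)t)}\Big(t\varphi(t)\ft F(n,\om(n))+\sum_{\ld\ne0}\frac{1-e^{-i\ld t}}{i\ld}\ft F(n,\om(n)+\ld)\Big).
\]
It satisfies $\D F(0)=0$, and $L\D F=F$ for $|t|<1$.

We use the classical theory of \eqref{gbo} in the following form \cite{ABFS}. Data in $H^2(\T)$ have a local solution, which is unique in $C_tH^2$. It continues as long as its $H^2$-norm is bounded, and it is smooth if the data are smooth.

\subsection{Auxiliary results}
Let $\Omega(a,q)=\om(a+q)-\om(a)-\om(q)$. We will use the following elementary facts, the last for $\theta\in\{0,\dl\}$:
\begin{gather}
|\om(b)+\om(b')|\le2|b+b'|\max(|b|,|b'|),\label{two}\\
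|\Omega(a,q)|=\text{twice the product of the two smallest of }|a|,|q|,|a+q|,\label{three}\\
\sum_\ell h(\ell)\jb{\tau-\ell}^{-\theta}\les\jb\tau^{-\theta}.\label{hconv}
\end{gather}

\begin{lemma}\label{lm:weight}
We have $\varrho(\xi_1+\xi_2)\les\varrho(\xi_1)\varrho(\xi_2)$. If $|\xi_1|,|\xi_2|>K$, the constant can be replaced by a number $\vartheta(K)$ which tends to $0$ as $K\to\infty$.
\end{lemma}

\begin{proof}
Write $\xi_i=(n_i,\tau_i)$ and assume $|n_2|\le|n_1|$. By \eqref{mu},
\[
\frac{\varrho(\xi_1+\xi_2)}{\varrho(\xi_1)\varrho(\xi_2)}\les\frac{\jb{n_2}^\rho}{\varrho(\xi_2)}+\frac1{\varrho(\xi_1)}+\frac1{\varrho(\xi_2)}.
\]
Now use $\varrho(\xi)\ge\jb n^{\rho+\kappa}+\jb\tau^{\kappa/2}$.
\end{proof}

\begin{lemma}\label{lm:count}
Let $H,\Lambda\ge1$ and $(n,\tau)\in\Z^2$. Consider integers $x,y,z$ of modulus $O(\Lambda)$ with
\[
x+y+z=n,\qquad\om(x)+\om(y)+\om(z)=\tau,
\]
no two of which are opposite and of modulus greater than $H$. There are $O(H+\Lambda^\dl)$ such triples.
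\end{lemma}

\begin{proof}
Up to a permutation and a global change of sign, $x,y\ge0$. If $z\ge0$, then $(3x-n)^2+3(y-z)^2=6\tau-2n^2$. An integer of size $O(\Lambda^2)$ has $O(\Lambda^\dl)$ representations as $X^2+3Y^2$.

If $z<0$, then $2(x+z)(y+z)=n^2-\tau$. If this is nonzero, the divisor bound leaves $O(\Lambda^\dl)$ values of $(x+z,y+z)$, and these determine the triple. If it is zero, two entries are opposite and the third equals $n$, which leaves $O(H)$ triples.
\end{proof}

\section{Splitting the Duhamel operator}\label{sec:G}
Here we isolate the high-low interactions whose Duhamel integral can be computed by dividing by the resonance function. Fix $N_0\ge1$. Let $\chi(n,q,\nu)=0$ if $nq=0$, and otherwise
\[
\chi(n,q,\nu)=\varphi\Big(\frac{100q}n\Big)\varphi\Big(\frac{100\nu}{nq}\Big)\Big(1-\varphi\Big(\frac n{N_0}\Big)\Big).
\]
Put
\[
\Phi=\om(n)-\om(n-q)-\nu,\qquad v(n,q,\nu)=in\chi,\qquad g(n,q,\nu)=\frac{n\chi}\Phi .
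\]
We regard $n$ as a real variable. On the support of $\chi$ we have $|q|\le|n|/50$ and $|\nu|\le|nq|/50$, so that $|\Phi|\sim|nq|$ and $|\partial_n\Phi|=2|q|$. Also $|\partial_n\chi|\les1/|n|$. Hence, uniformly in $N_0$,
\begin{equation}\label{symb}
|v|\le|n|,\qquad|\partial_nv|\les1,\qquad|g|\les\frac1{|q|},\qquad|\partial_ng|\les\frac1{|nq|}.
\end{equation}

Given $u$, let $V=\pm ku^m$ and define two linear operators by
\begin{align*}
\ft{\V z}(n,\tau)&=\sum_{q,\nu}v(n,q,\nu)\ft V(q,\nu)\ft z(n-q,\tau-\nu),\\
\ft{\G z}(n,\tau)&=\sum_{q,\nu}g(n,q,\nu)\ft V(q,\nu)\ft z(n-q,\tau-\nu).
\end{align*}
The sums converge absolutely in our spaces, as we check in Section~\ref{sec:sys}. Comparing symbols gives
\begin{equation}\label{hom}
L\G-\G L=\V .
\end{equation}
Thus the Duhamel integral of $\V z$ splits into $\G z$, a free solution, and a term involving $Lz$.

The function $g$ does not depend on $\tau$. Therefore $\G$ commutes with multiplication by functions of $t$, and $(\G z)(t)=\G(t)z(t)$ for operators $\G(t)$ acting in $x$. These operators annihilate frequencies $|n|<N_0/2$. For real $u$, both $\V$ and $\G$ preserve real functions.

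\begin{definition}
In the notation \eqref{qi}, an index $i$ is \emph{near} if $q_i=0$, or if
\[
|q_i|\le|n'|/10\quad\text{and}\quad|\nu_i|\le|n'q_i|/10 .
\]
A multiplier $\mm$ is \emph{admissible} if $|\mm|\le\jb{n'}$ and, for each $i$,
\begin{equation}\label{adm}
|\mm|\le\jb{q_i}+\one_{q_i\ne0}\frac{|\nu_i|}{\jb{q_i}}\qquad\text{wherever no index other than $i$ is near.}
\end{equation}
\end{definition}

\begin{lemma}\label{lm:rem}
The function $\NN(u)-\V u$ has a multiplier $\mm$ which is $O(N_0)$ times an admissible one. If at most one $\xi_i$ satisfies $|\xi_i|>K$, then $|\mm|\le C(K,N_0)$.
\end{lemma}

\begin{proof}
Let $\chi_j=\one_{q_j=0}+\chi(n',q_j,\nu_j)$. By \eqref{Nmult} and symmetrization, we can take $\mm=\pm in'(1-\sum_j\chi_j)$. Note that $\chi_j=0$ unless $j$ is near. If $\chi_i\ne1$, then $q_i\ne0$ and $|n'|\les N_0+|q_i|+|\nu_i/q_i|$. This proves the first claim.

Suppose that $|\xi_j|\le K$ for all $j\ne i$, and that $|n'|$ is large in terms of $K$ and $N_0$. Then $\chi_i=1$ and $\chi_j=0$ for $j\ne i$, so $\mm=0$.
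\end{proof}

The commutator $[\G,\V]=\G\V-\V\G$ is given by
\begin{equation}\label{comm}
\ft{[\G,\V]z}(n,\tau)=\sum_{q,\nu,q',\nu'}c\,\ft V(q,\nu)\ft V(q',\nu')\ft z(n-q-q',\tau-\nu-\nu'),
\end{equation}
where $c=g(n,q',\nu')v(n-q',q,\nu)-v(n,q,\nu)g(n-q,q',\nu')$.

\begin{lemma}\label{lm:comm}
The kernel $c$ vanishes unless $1\le|q|,|q'|\le|n|/40$. With $n'=n-q'$, it satisfies
\[
|c|\les1+\frac{|q|}{|q'|}\one\Big\{|q|\le\frac{|n'|}{10},\ |\nu|\le\frac{|n'q|}{10}\Big\}.
\]
\end{lemma}

\begin{proof}
The support property follows from that of $\chi$. Write
\[
c=g(n,q',\nu')\big[v(n-q',q,\nu)-v(n,q,\nu)\big]+v(n,q,\nu)\big[g(n,q',\nu')-g(n-q,q',\nu')\big].
\]
By \eqref{symb}, the first term is $O(1)$ and the second is $O(|q/q'|)$. The second vanishes unless $\chi(n,q,\nu)\ne0$, which gives the indicator.
\end{proof}

\section{System of equations}\label{sec:sys}
The argument rests on two propositions. The first shows that the class of majorants is stable under the ansatz.

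\begin{proposition}\label{prop:alg}
We have $\E\subset\M^0$ and $\E*\E\subset\E$. Moreover, for $0\le j\le m$ and $\theta\in\{0,\dl\}$,
\begin{align}
\sum_\nu|F(n,\nu)|\jb{\tau-\nu}^{-\theta}&\les\jb n^{j\gamma-1}\jb\tau^{-\theta}\|F\|_{\M^j},\label{B1}\\
|F(\xi)|&\les\jb n^{1-9\dl}\jb\ld^{-1-\dl}\|F\|_{\M^m},\label{B2}\\
|F(\xi)|&\les\jb n^{\gamma-1-8\dl}\jb\tau^{-\dl}\|F\|_{\M^{2m+1}}.\label{B3}
\end{align}
\end{proposition}

The second controls the equation for $w$.

\begin{proposition}\label{prop:mult}
{\rm(i)} We have $\|\jb\ld^{-1}F\|_\Y\les\|F\|_{\M^{2m+1}}$.

{\rm(ii)} Let $\mm$ be admissible and let $A_0,\dots,A_k\in\E$ be nonnegative. Then
\[
Q(\xi)=\sum_{\xi_0+\xi_1+\dots+\xi_k=\xi}A_0(\xi_0)\,|\mm(\xi_1,\dots,\xi_k)|\prod_{i=1}^k(W*A_i)(\xi_i)
\]
satisfies $\|\jb\ld^{-1}Q\|_\Y\les\prod_{i=0}^k\|A_i\|_\E$.
\end{proposition}

We assume both propositions for the rest of this section, and first draw some consequences.

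We have $\Y*\E\subset\Y\subset\M^1$. Applying \eqref{B3} at $\xi=0$ to a $2m$-fold convolution shows that $Y_\mu\subset L^{2m}(\T^2)$, with convergence of the Fourier series. Since $k\le2m$, the Fourier coefficients of $u^m$ and $u^k$ are absolutely convergent convolutions.

By \eqref{B1}, $\sum_\tau|A(n,\tau)|\les\jb n^{-1-\eps}\|A\|_\E$. In particular $\E\subset\ell^1$. Since $\s<1$, we also get
\begin{equation}\label{trace}
\sup_n\mu(n)\jb n^\s\sum_\tau|\ft u(n,\tau)|\les\|u\|_{Y_\mu}.
\end{equation}

Let $u\in Y_\mu$. By Lemma~\ref{lm:weight}, the function $A_u=\jb n^{-1}\varrho|\ft V|$ satisfies $\|A_u\|_\E\les\|u\|_{Y_\mu}^m$. By \eqref{symb}, $\varrho|\ft{\G z}|\les A_u*(\varrho|\ft z|)$. Summing the exponential series in the algebra $\E$ gives
\begin{equation}\label{exp}
\varrho\,|\ft{e^{r\G}z}|\le A_u^{\exp}*(\varrho|\ft z|)\quad(|r|\le1),\qquad\|A_u^{\exp}\|_\E\le C\exp(C\|u\|_{Y_\mu}^m).
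\end{equation}
Thus $e^{r\G}$ is bounded on $Y_\mu$. Also $\G(t)$ is bounded for $\|\cdot\|_\mu$, because $A_u\in\ell^1$ and $|q|\le|n|/50$ in its kernel. All these bounds are uniform in $N_0$.

For $0<T\le1$, let $\varphi_T$ be the periodic extension of $\varphi(t/T)$ from $[-\pi,\pi]$.

\begin{lemma}\label{lm:lin}
We have
\[
\|S(t)u_0\|_{Y_\mu}\les\|u_0\|_\mu,\qquad\|\D F\|_{Y_\mu}\les\|F\|_{Z_\mu},\qquad\|\varphi_Tz\|_{Z_\mu}\les T^{1/4}\|z\|_{Y_\mu}.
\]
\end{lemma}

\begin{proof}
Since $\varrho\les\mu(n)\jb\ld^{\kappa/2}$, the first bound holds, also after multiplication by $t\varphi(t)$. In $\D F$, the terms containing $e^{-i\ld t}$ are bounded by the definition of $Z_\mu$. The other terms are bounded by the first estimate and by \eqref{trace}, applied to the function with coefficients $\jb\ld^{-1}\ft F$.

For the last bound, note that $\dl+\frac\kappa2\le\frac14$ and $|\ft{\varphi_T}(\tau)|\les T\jb{T\tau}^{-2}$. Hence $\jb\tau^{\kappa/2}|\ft{\varphi_T}(\tau)|\les T^{-1/4}h(\tau)$, so $\|\varphi_Tz\|_{Y_\mu}\les T^{-1/4}\|z\|_{Y_\mu}$. This suffices where $|\ld|\ge T^{-1/2}$. Where $|\ld|<T^{-1/2}$, we use $|\ft{\varphi_T}|\les T$ and \eqref{trace} to get
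\[
\jb\ld^{-1}\varrho\,|\ft{\varphi_Tz}|\les T\jb\ld^{1/4}W\|z\|_{Y_\mu}\le T^{1/4}W\|z\|_{Y_\mu}.\qedhere
\]
\end{proof}

We next derive the equation for $w=e^{-\G}u$. Let $\mathcal P$ be the space of distributions on $\T^2$ with $\sup_\xi\jb n^{-1}|\ft z(\xi)|<\infty$. The operator $\G$ is bounded on $\mathcal P$. By \eqref{B2} and \eqref{B3}, $L$ and $\V$ are bounded from $Y_\mu$ to $\mathcal P$, and $\NN(u)\in\mathcal P$. By \eqref{hom}, the derivative of $r\mapsto e^{r\G}Le^{-r\G}$ is $-e^{r\G}\V e^{-r\G}$. Taylor's formula then gives
\begin{equation}\label{conj}
Lw=e^{-\G}\big(Lu-\NN(u)\big)+\RR(u),
\end{equation}
where
\[
\RR(u)=e^{-\G}\big(\NN(u)-\V u\big)-\int_0^1(1-r)e^{(r-1)\G}[\G,\V]e^{-r\G}u\,dr .
\]

Given $K\ge1$, we split $\RR=\RR^{\rm lo}+\RR^{\rm hi}$. To define $\RR^{\rm lo}$, restrict the multiplier in Lemma~\ref{lm:rem} to the set where at most one $\xi_i$ has $|\xi_i|>K$, and restrict \eqref{comm} to $|q|,|q'|\le K$.

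\begin{lemma}\label{lm:R}
If $\|u\|_{Y_\mu}\le B$, then
\[
\|\RR^{\rm hi}(u)\|_{Z_\mu}\le C(B)N_0\vartheta(K),\qquad\|\RR^{\rm lo}(u)\|_{Y_\mu}\le C(B,K,N_0).
\]
Both maps are holomorphic on the complex space $Y_\mu$.
\end{lemma}

\begin{proof}
Take absolute values, distribute $\varrho$ over the factors by Lemma~\ref{lm:weight}, and use \eqref{exp}. In $\RR^{\rm hi}$, two factors have frequencies of size greater than $K$. For the commutator these are one factor $\ft V$ and the factor $\ft z$, where $z=e^{-r\G}u$. So we gain $\vartheta(K)$.

The first term of $\RR^{\rm hi}$ is covered by Lemma~\ref{lm:rem} and Proposition~\ref{prop:mult}(ii), with $A_0=A_u^{\exp}$. For the second we use Lemma~\ref{lm:comm}. The constant part of that bound yields an element of $\M^{2m+1}$, to which Proposition~\ref{prop:mult}(i) applies. For the other part, take $A_0=A_u^{\exp}*A_u$, let $\xi_1$ be the frequency of $z$, and expand $\ft V(q,\nu)$ in the variables $\xi_2,\dots,\xi_k$. The multiplier is at most $|q_1|\one\{1\text{ is near}\}$, which is admissible.

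In the first term of $\RR^{\rm lo}$, the multiplier is bounded and all factors but one are finitely supported, hence in $\E$. In the second, $|c|\les K^3/|qq'|$. In both cases we conclude by $\Y*\E\subset\Y$.

The same estimates apply to each term of the exponential series. So both maps are sums of bounded homogeneous polynomials, converging uniformly on bounded sets.
\end{proof}

The system we solve is
\begin{equation}\label{system}
\begin{cases}
u=e^{\G}w,\\
w=S(t)e^{-\G(0)}u_0+\D\big(\RR^{\rm hi}(u)+\varphi_T\RR^{\rm lo}(u)\big).
\end{cases}
\end{equation}
Any solution in $Y_\mu$ has $u(0)=u_0$, and $Lw=\RR(u)$ for $|t|<T$. Multiply \eqref{conj} by a smooth function of $t$ supported in $(-T,T)$. Since $e^{-\G}$ commutes with this multiplication and is invertible on $\mathcal P$, we get $Lu=\NN(u)$ for $|t|<T$.

\begin{proof}[Proof of Theorem~\ref{th:lwp}]
\emph{Step 1: the fixed point.}
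Let $B_0$ be the radius of $\mathcal B$. Let $\Gamma(u)=e^\G w$, with $w$ given by the second line of \eqref{system}. Write $u_0=u_0^{\rm lo}+u_0^{\rm hi}$, where $u_0^{\rm hi}$ contains the frequencies $|n|\ge N_0/2$. We allow complex data, and assume
\begin{equation}\label{data}
\|u_0\|_\mu\le6B_0,\qquad\|u_0^{\rm hi}\|_\mu\le\eta_0 .
\end{equation}
Choose $B=B(B_0)$ with $\|S(t)u_0^{\rm lo}\|_{Y_\mu}\le B-1$. The exponentials act as the identity on frequencies $|n|<N_0/2$. So for $\|u\|_{Y_\mu}\le B+1$, Lemmas~\ref{lm:lin} and~\ref{lm:R} give
\[
\|\Gamma(u)-S(t)u_0^{\rm lo}\|_{Y_\mu}\le C(B)\big(\eta_0+N_0\vartheta(K)\big)+C(B,K,N_0)T^{1/4}.
\]
Fix $\eta_0=\eta_0(B_0)$ so that the first term is at most $\frac14$. For any $N_0$, we can then choose $K$ and finally $T$ so that the right-hand side is at most $\frac12$. By Cauchy's estimate, $\Gamma$ is a $\frac12$-contraction of the ball of radius $B$ in $Y_\mu$.

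The fixed point is Lipschitz in $u_0$ for $\|\cdot\|_\mu$, and it is real when $u_0$ is real. The parameters do not depend on $\mu$, and $\|\cdot\|_{Y_{\mu_0}}\le\|\cdot\|_{Y_\mu}$. Hence all weights satisfying \eqref{data} give the same fixed point.

\emph{Step 2: the choice of weight.}
We use a frequency envelope, in the spirit of \cite{Tao}. For $\|u_0\|_{\FL^{s,p}}\le2B_0$, put
\[
e_0(n)=\max\Big(\one_{n=0},\frac{\jb n^s|\ft u_0(n)|}{2B_0}\Big),\qquad e(n)=\sup_{n'}e_0(n')\jb{n-n'}^{-\rho}.
\]
Since $\rho>\frac1p$, we have $\|e\|_{\ell^p}\les1$. Also $e(n)\le2^\rho\jb{n'}^\rho e(n+n')$. Therefore $\mu=\mu_0+\eta\jb n^{s-\s}/e$ is a weight for every $\eta>0$, and
\[
\mu(n)\jb n^\s|\ft u_0(n)|\le2B_0\big(\jb n^{\s+\rho+\kappa-s}+\eta\big).
\]
Take $\eta\le1$ small and $N_0$ large, depending only on $B_0$, so that \eqref{data} holds with strict inequalities. This fixes $K$ and $T$. By \eqref{trace}, the solution satisfies
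\begin{equation}\label{env}
\jb n^s\sum_\tau|\ft u(n,\tau)|\le C(B_0)e(n).
\end{equation}

\emph{Step 3: conclusion.}
The bound \eqref{env} gives $u\in L^\infty_t\FL^{s,p}$. It also gives the continuity in time claimed in (iii), because $e(n)\to0$ whenever $e_0(n)\to0$.

Each spatial Fourier coefficient of $u(t)$ is a uniform limit of Picard iterates, so it is holomorphic in $u_0$ on the open ball of radius $2B_0$. Apply Cauchy's estimate and \eqref{env} to finite Fourier truncations of $u(t)$. This gives the Lipschitz bound on $\mathcal B$.

If $u_0\in\mathcal B$ is smooth, \eqref{data} still holds for the weight $\mu+\eta'\jb n^3$ with $\eta'$ small. Then $u\in C_tH^2$, so $u$ is the smooth solution on $[-T,T]$. This is (i).

Finally, a sequence in $\mathcal B$ which converges in distributions converges for $\|\cdot\|_{\mu_0}$. The solutions then converge in $Y_{\mu_0}$ and are bounded in $L^\infty_t\FL^{s,\infty}$. Together with \eqref{trace}, this gives (ii).
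\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By \eqref{B1}, $u\mapsto\mathbf P_0(u^m)$ is continuous from $Y_{\mu_0}$ to $C(\T)$. So we can undo \eqref{transl}, and the shifts converge uniformly when the solutions converge in $Y_{\mu_0}$. Translations are isometric and strongly continuous on $L^{2m}$ and, for $p<\infty$, on $\FL^{s,p}$. The translated smooth solutions therefore converge in $L^{2m}_{t,x}$, and the limit solves \eqref{gbo}. The other claims follow from Theorem~\ref{th:lwp} and the uniform convergence of each Fourier coefficient.
\end{proof}

\section{Proof of Proposition~\ref{prop:alg}}\label{sec:alg}
In this section and the next, implicit constants do not depend on $J$. In an expression $C^J$, the constant $C$ depends only on $k$ and $\eps$, and it absorbs powers of $J$. We fix $R$ larger than the finitely many such constants that occur.

\subsection{Removing pairings}
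Fix $H=H_J\sim J^{2/\eps}$ with $18J^2\sum_{|r|>H}|r|^{-1-\eps}\le\frac12$. A configuration is \emph{reduced} if no two of its frequencies are opposite and of modulus greater than $H$.

\begin{lemma}\label{lm:red}
Let $0\in S\subset\Z$ and $\xi\in\Z^2$. Let $\Sigma$ be the sum of $\wt\Pi_j$ over configurations of length $J$ with output $\xi$ and all frequencies in $S$. Let $\Sigma_{\rm red}$ be the part coming from reduced configurations. Then $\Sigma\le2\Sigma_{\rm red}$.
\end{lemma}

\begin{proof}
By monotone convergence we may take $S$ finite, so that $\Sigma<\infty$. If $\cc$ is not reduced, choose two frequencies $r,-r$ with $|r|>H$. Define $\cc'$ by the appropriate rule:
\begin{enumerate}
\item two leaves $r,-r$ become two zero leaves;
\item a bond $(r,-r)$ becomes $(0,0)$;
\item a leaf $r$ and a bond $(-r,b)$ become a leaf $b$ and a zero bond;
\item two bonds $(b,r)$ and $(-r,b')$ become $(b,b')$ and a zero bond.
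\end{enumerate}
The output is unchanged, and the frequencies stay in $S$. We claim that
\[
\wt(\cc)\Pi_j(\cc)\le2|r|^{-1-\eps}\wt(\cc')\Pi_j(\cc').
\]
In case (1) this follows from $2\gamma\le1$, and in case (2) it is immediate. In case (3), $\Pi_j(\cc)\le\max(1,|r|/\jb b)^\gamma\Pi_j(\cc')$, while
\[
\beta(-r,b)\max(1,|r|/\jb b)^\gamma\le\jb b^{-1-\eps}.
\]
In case (4), use $\jb{b+b'}\le2\jb{b+r}\jb{b'-r}$ and
\[
\max(\jb b,|r|)\max(\jb{b'},|r|)\ge|r|\max(\jb b,\jb{b'}).
\]

We can recover $\cc$ from $\cc'$, the value $r$ and the two positions. There are at most $9J^2$ pairs of positions. Hence $\Sigma\le\Sigma_{\rm red}+\frac12\Sigma$.
\end{proof}

\subsection{Reduced configurations}
Let $\cc$ have output $(n,\tau)$. Let $a_*$ and $a_{**}$ be its two leaves of largest modulus, in this order, with ties broken by position. Put $q=n-a_*$ and
\begin{gather*}
d_i=\jb{b_i+b_i'},\qquad B_i=\max(\jb{b_i},\jb{b_i'}),\qquad D=\max_id_i,\\
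X=\max(K_1,D),\qquad\Lambda=\max(K_1,\max_iB_i),\\
\Theta=\max\big(K_2K_3,\ K_2D,\ \max_id_iB_i,\ \jb\ell\big).
\end{gather*}
Since $d_i\le2B_i$, these definitions give
\begin{equation}\label{easy}
\begin{gathered}
|q-a_{**}|\le J(K_3+D),\qquad|q|\le J(K_2+D),\qquad D^2\le2\Theta,\\
\jb n\le2JX\le4J\Lambda,\qquad\jb\tau+\jb\ld\les J^2\Lambda^2\Theta .
\end{gathered}
\end{equation}
By \eqref{two}, each bond contributes $O(\Theta)$ to $\tau$. So does each leaf other than $a_*$ and $a_{**}$. By \eqref{two} and \eqref{easy}, $\om(a_{**})-\om(q)=O(J^2\Theta)$. Therefore
\begin{equation}\label{phase}
\tau=\om(a_*)+\om(q)+O(J^2\Theta),\qquad\ld=-\Omega(a_*,q)+O(J^2\Theta).
\end{equation}

Let $\wt'$ be obtained from $\wt$ by omitting $h(\ell)$ and replacing $\eps$ with $\eps/4$. Each of its factors is summable, and
\begin{equation}\label{wtp}
\wt\le h(\ell)\Lambda^{-15\dl}\wt'.
\end{equation}

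\begin{lemma}\label{lm:key}
For every $\xi$, the sum over reduced configurations of length $J$ with output $\xi$ satisfies
\[
\sum\wt(\cc)\,K_1\Theta^{1+\dl}\Lambda^{10\dl}\le C^J .
\]
\end{lemma}

\begin{proof}
At the cost of a factor $O(J^4)$, fix the positions of the three largest leaves and the term which attains $\Theta$.

Suppose that $\Theta=\jb\ell$. Then $h(\ell)\Theta^{1+\dl}=1$, and $K_1$ is absorbed by the factor of $a_*$ in $\wt'$. The output determines $a_*$ and $\ell$ from the other variables, and we sum these using \eqref{wtp}.

Otherwise $\Theta\le2\Lambda^2$. Restrict $\Lambda$ to a dyadic range and select three frequencies:
\begin{itemize}
\item the three largest leaves, if $\Theta=K_2K_3$;
\item $a_*$, $a_{**}$ and $b_i$, if $\Theta=K_2d_i$;
\item $a_*$, $b_i$ and $b_i'$, if $\Theta=d_iB_i$.
\end{itemize}
Multiply $K_1\Theta$ by the factors of $\wt'$ which involve the selected frequencies. The result is at most $1$ in the first and third cases, and at most $\jb{b_i'}^{-1-\eps/4}$ in the second.

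Once $\ell$ and the other frequencies are fixed, Lemma~\ref{lm:count} leaves $O(H\Lambda^\dl)$ choices for the selected ones. Summing over the fixed variables gives $C^J\Lambda^{(2+10+1-15)\dl}$. This is summable over the dyadic ranges.
\end{proof}

\subsection{Pointwise bounds}
The next lemma implies \eqref{B1}--\eqref{B3}, by the choice of $R$.

\begin{lemma}\label{lm:point}
The bounds \eqref{B1}, \eqref{B2} and \eqref{B3} hold for $F=M^j_J$, $M^m_J$ and $M^{2m+1}_J$, respectively, with $C^J$ in place of the norm of $F$.
\end{lemma}

\begin{proof}
For \eqref{B1}, sum first in $\ell$. By \eqref{hconv}, this gives a factor $O(J\Lambda^{2\dl}\jb\tau^{-\theta})$. Since $j\gamma<1$, we have $\Pi_j\le X^{j\gamma}\les J\jb n^{j\gamma-1}X$. By \eqref{wtp}, it remains to sum $X\wt'$ over frequencies with total $n$. If $X=K_1$, then $a_*$ is determined by the others and its factor absorbs $X$. If $X=d_i$, then $b_i$ is determined, and $d_i$ times the factor of that bond is at most $\jb{b_i'}^{-1-\eps/4}$. In both cases the sum is at most $C^J$.

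For the other two bounds, Lemma~\ref{lm:red} lets us consider only reduced configurations. By \eqref{three} and \eqref{easy}, $|\Omega(a_*,q)|\le2|nq|\les J\jb n\Theta$. So \eqref{phase} gives $\jb\ld\les J^2\jb n\Theta$. Since $\Pi_m\le K_1$ and $\jb n\les J\Lambda$, Lemma~\ref{lm:key} yields \eqref{B2}.

Next,
\begin{equation}\label{Pi}
\Pi_{2m+1}\le\Pi_kK_3^{1-\eps}\le K_1^\gamma(K_2K_3)^{1-\eps}.
\end{equation}
This is at most $2K_1\Theta X^{\gamma-1}$. Indeed, this is clear if $X=K_1$, and if $X=D$ it follows from $K_1^{\gamma-1}K_2K_3\le D^{\gamma+1}$ and $D^2\le2\Theta$. Now \eqref{easy} and Lemma~\ref{lm:key} yield \eqref{B3}.
\end{proof}

\subsection{The algebra property}

\begin{lemma}\label{lm:flat}
We have $\jb n^{-1}M^m_J\les2^{-J}M^0_{J+1}+C^JM^0_3$.
\end{lemma}

\begin{proof}
Note that $M^0_3\ge\jb n^{-1-\eps}h(\ld)$. If $\jb n\le4^{J/\eps}$, the claim therefore follows from the second bound in Lemma~\ref{lm:point}. Assume $|n|>4^{J/\eps}$. By Lemma~\ref{lm:red} we consider only reduced configurations. Recall that $\Pi_m\le K_1^{1-\eps}$.

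\smallskip\noindent\textbf{Case 1:} $K_1\le4|n|$.
Then $\Pi_m/|n|\les4^{-J}$, and the contribution is $O(4^{-J}M^0_J)$.

\smallskip\noindent\textbf{Case 2:} $K_1>4|n|$ and $J(K_3+D)\le|n|$.
By \eqref{easy}, $|a_*+a_{**}|\le2|n|$, so $K_2\ge K_1/2$. Thus
\[
|n|^{-1}\Pi_m(K_1K_2)^{-1-\eps}\les|n|^{-1}K_1^{-1-3\eps}\les4^{-J}\beta(a_*,a_{**}).
\]
Replace these two leaves by zeros, and add the bond $(a_*,a_{**})$ and a zero leaf. This preserves the output and is at most $J^2$-to-one. The contribution is $O(J^24^{-J}M^0_{J+1})$.

\smallskip\noindent\textbf{Case 3:} $K_1>4|n|$ and $J(K_3+D)>|n|$.
By \eqref{three} and \eqref{easy},
\[
|\Omega(a_*,q)|\le2|nq|\le2J^2(K_3+D)(K_2+D)\les J^2\Theta .
\]
So $\jb\ld\les J^2\Theta$ by \eqref{phase}. Also $\Pi_m\le K_1|n|^{-\eps}$. By Lemma~\ref{lm:key}, the contribution is $O(C^J|n|^{-1-\eps}h(\ld))$.
\end{proof}

By Lemma~\ref{lm:flat}, every $A\in\E$ satisfies
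\begin{equation}\label{flat}
|A|\le\sum_Jc_JM^0_J\qquad\text{with}\qquad\sum_Jc_J(2R)^J\les\|A\|_\E .
\end{equation}
In particular $\E\subset\M^0$. For nonnegative $A,A'\in\E$, it follows that
\[
\jb n(A*A')\le(\jb nA)*A'+A*(\jb nA')\in\M^m .
\]
This completes the proof of Proposition~\ref{prop:alg}.

\section{Proof of Proposition~\ref{prop:mult}}\label{sec:mult}
Throughout this section, $\xi=(n,\tau)$ is the output and $N=\jb n$. We bound each contribution in terms of
\[
U=N^{-\s}\jb\ld^{-\dl}=\jb\ld W\qquad\text{and}\qquad U_J=\jb\ld\big(W*(\jb n^{-1}M^m_J)\big).
\]
These satisfy $\|\jb\ld^{-1}U\|_\Y\les1$ and $\|\jb\ld^{-1}U_J\|_\Y\le R^J$. By \eqref{easy} and Lemma~\ref{lm:key},
\begin{equation}\label{good}
N^{-\s}\sum\wt(\cc)K_1\Theta\les C^JU,
\end{equation}
where the sum is over reduced configurations with output $\xi$.

\subsection{Off-diagonal terms}
For $n\ne0$, let $M^\circ_J(\xi)$ be the part of $M^k_J(\xi)$ in which no leaf equals $n$. This part can absorb a full derivative.

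\begin{lemma}\label{lm:off}
We have $NM^\circ_J\les J^2U_J+C^JU$.
\end{lemma}

\begin{proof}
By the third bound in Lemma~\ref{lm:point}, the configurations in which a bond contains $n$ contribute at most
\[
2JN\sum_b\beta(n,b)M^k_J(-b,\ld-\om(b))\les C^JN^{-\eps}\jb\ld^{-\dl}\sum_b\frac{\jb b^{\gamma-1-6\dl}}{\jb{n+b}}\les C^JU .
\]
To the others we apply Lemma~\ref{lm:red} with $S=\Z\setminus\{n\}$. So we may assume that $\cc$ is reduced and that $q=n-a_*\ne0$.

Let $\cc'$ be obtained by replacing $a_*$ with $0$. It is reduced, its output has spatial frequency $q$, and
\begin{equation}\label{root}
\wt(\cc)\Pi_k(\cc)=\jb{a_*}^{-\s}\wt(\cc')\Pi_m(\cc').
\end{equation}
Put $Z=\max(K_2,D)$.

\smallskip\noindent\textbf{Case 1:} $|\ld|\ge N|q|/(100J)$.
Then $N\les J\jb\ld/\jb q$. By \eqref{root}, the contribution is $O(J^2U_J)$. In the remaining cases we assume $|\ld|<N|q|/(100J)$.

\smallskip\noindent\textbf{Case 2:} $Z>N/(20J)$.
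We claim that $NZ\les J^3\Theta$. If $Z=D$, this follows from $D^2\le2\Theta$. Let $Z=K_2>D$. If $|q|<K_2/2$, then \eqref{easy} gives $J(K_3+D)\ge K_2/2$, so $\Theta\ges Z^2/J$. If $|q|\ge K_2/2$, we use $|a_*|\ge Z$ and \eqref{three} to get
\[
|\Omega(a_*,q)|\ge\frac{2N|q||a_*|}{N+|a_*|}\ge\frac{2N|q|}{21J}.
\]
Then \eqref{phase} gives $J^2\Theta\ges N|q|/J$. This proves the claim.

Since $\gamma-\eps=1-\s>0$, we obtain
\[
N\Pi_k\le NK_1^\gamma K_2^{1-\eps}\le NK_1Z^{1-\s}\les J^4N^{-\s}K_1\Theta .
\]
By \eqref{good}, the contribution is $O(C^JU)$.

\smallskip\noindent\textbf{Case 3:} $Z\le N/(20J)$.
Then $|q|\le N/10$. The time frequency of the output of $\cc'$ is $\nu=\ld+\om(n)-\om(n-q)$, so $|\nu|\ge N|q|$. By \eqref{two},
\[
|\om(a_{**})+\om(q-a_{**})|\le N|q|/2 .
\]
Applying \eqref{phase} to $\cc'$, we conclude that $J^2\Theta(\cc')\ges N|q|\ge\jb\ld$. Also $\Pi_m(\cc')\le K_1(\cc')$ and $|q|\les J\Lambda(\cc')$. Apply Lemma~\ref{lm:key} to $\cc'$ for each $q$. By \eqref{root}, the contribution is at most
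\[
C^JN^{1-\s}\sum_{q\ne0}(N|q|)^{-1}\jb\ld^{-\dl}|q|^{-10\dl}\les C^JU.\qedhere
\]
\end{proof}

\subsection{Terms of degree $2k-1$}
Part (i) of Proposition~\ref{prop:mult} follows from the bound
\begin{equation}\label{zero}
M^{2m+1}_J\les U_J+C^JU,
\end{equation}
which we now prove. If $N\le J^{2/\eps}$, it follows from the third bound in Lemma~\ref{lm:point}, since $\jb\ld\les N^2\jb\tau$. Let $N>J^{2/\eps}$, and pass to reduced configurations by Lemma~\ref{lm:red}.

If $K_3>N$, then \eqref{Pi} gives $\Pi_{2m+1}\le N^{-\s}K_1\Theta$, and \eqref{good} applies.

The configurations with a leaf equal to $n$ contribute at most $JN^{-\s}M^{2m+1}_J(0,\ld)$. This is $O(C^JU)$ by Lemma~\ref{lm:point}.

For the remaining ones, \eqref{Pi} gives $\Pi_{2m+1}\le N^{1-\eps}\Pi_k\le J^{-2}N\Pi_k$, and Lemma~\ref{lm:off} applies. This proves \eqref{zero}.

\subsection{Terms of degree $k$}
We prove part (ii), with $\|A_i\|_\E\le1$. Write
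\[
\xi_0=(r_0,\theta_0),\qquad\xi_i=(n_i,\om(n_i)+\ld_i)+(r_i,\theta_i)\quad(1\le i\le k),
\]
where the first summand is the argument of $W$ and the second that of $A_i$. In the notation \eqref{qi}, $n'=n-r_0$.

Any contribution in which the multiplier is $O(\max_i\jb{r_i})$ is covered by part (i). Indeed, $\jb nA_i\in\M^m$, the other $A_j$ lie in $\M^0$, and the $k$-fold convolution $W^{*k}$ lies in $\M^k$. Since $|\mm|\le N+|r_0|$, we may therefore assume that
\[
\jb{r_i}<\frac N{100k}\qquad(0\le i\le k).
\]
Then $|n|=N$, $|n'|\le1.01N$ and $|\mm|\les N$.

\smallskip\noindent\textbf{Case 1:} no $n_i$ equals $n$.
Apply \eqref{flat} to $A_0*\dots*A_k$, which is evaluated at a spatial frequency of modulus at most $N/2$. Consider the term $M^0_J$. The part in which none of its leaves equals $n$ contributes $O(NM^\circ_{J+k})$.

If one of its leaves equals $n$, its other frequencies add up to some $r$ with $|r|\ge N/2$. By Lemma~\ref{lm:point}, this part contributes at most a constant times
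\[
JN^{-\eps}\sum_{|r|\ge N/2}\sum_\nu M^0_J(r,\nu)W^{*k}(-r,\ld-\nu)\les C^JN^{-\eps}\jb\ld^{-\dl}\sum_{|r|\ge N/2}|r|^{\gamma-2}\les C^JU .
\]
Now use Lemma~\ref{lm:off} and sum in $J$. The factor $(J+k)^2$ is absorbed by the factor $2^J$ in \eqref{flat}.

\smallskip
In the remaining cases we may relabel so that $n_1=n$.

\smallskip\noindent\textbf{Case 2:} $n_1=n$, and no index other than $1$ is near.
Here $q_1=-r_0-r_1$. By \eqref{adm},
\[
|\mm|\les\jb{r_0}+\jb{r_1}+\frac{|\nu_1-\om(q_1)|}{\jb{q_1}},
\]
and only the last term remains to be treated. The functions
\[
P=W^{*m}*A_2*\dots*A_k,\qquad P'=\jb n(A_0*A_1)
\]
lie in $\M^m$. They are evaluated at the spatial frequencies $q=q_1$ and $-q$. Since $\om$ is odd, the contribution is at most
\[
N^{-\s}\sum_{\ld_1}h(\ld_1)\sum_q\jb q^{-2}\sum_{\ld'+\ld''=\ld-\ld_1}|\ld'|\,P(q,\om(q)+\ld')P'(-q,\om(-q)+\ld'').
\]
Apply \eqref{B2} to the factor with the larger modulation and \eqref{B1} to the other. The inner sum is then $O(\jb q^{1-9\dl}\jb{\ld-\ld_1}^{-\dl})$. By \eqref{hconv}, the contribution is $O(U)$.

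\smallskip\noindent\textbf{Case 3:} $n_1=n$, and another index, say $2$, is near.
Put
\[
q=n-n_2,\qquad r=r_0+r_2,\qquad\theta=\theta_0+\theta_2,
\]
so that $q=q_2+r$. If $|\ld|\ge N\jb q/3$, then $|\mm|\les\jb\ld/\jb q$. This part is bounded by a multiple of
\[
\jb\ld\big(W*(\jb n^{-1}(W^{*m}*A_0*\dots*A_k))\big),
\]
which belongs to $\jb\ld\Y$. So assume $|\ld|<N\jb q/3$.

Suppose that $\jb q>2\jb r$. Then $q_2\ne0$ and $\frac12|q|\le|q_2|\le\frac32|q|$. Since $2$ is near, $|q|\le N/4$ and $|\nu_2|\le N|q|/4$. Moreover $|\om(r)|\le N|q|/16$, and
\[
\om(n)-\om(n-q)-\nu_2-\om(r)=\ld_2+(\theta-\om(r))-\ld .
\]
The left-hand side has modulus at least $N|q|$. Hence one of the following always holds:
\begin{enumerate}
\item[(a)] $\jb q\le2\jb r$;
\item[(b)] $q\ne0$ and $|\ld_2|\ge N|q|/3$;
\item[(c)] $|r|<|q|$ and $|\theta-\om(r)|\ge N|q|/3$.
\end{enumerate}
In all cases $|q|\le N/4$. Thus $|\ld|\le N^2$, and it suffices to prove the bound $O(N^{-\s-2\dl})$.

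The multiplier and the spatial weights of the first two factors $W$ give $O(N^{1-2\s})$. The remaining factors are $A=A_0*A_2\in\E$, evaluated at $(r,\theta)$, and
\[
F=W^{*(m-1)}*A_1*A_3*\dots*A_k\in\M^{m-1},
\]
evaluated at the spatial frequency $-n_2-r$, which has size $\sim N$. By \eqref{B1}, the sum of $F$ over its time frequency is $O(N^{-\gamma})$.

For (a), we have $A\le2\jb q^{-1}\jb rA$. Apply \eqref{B3} to $(\jb nA)*F\in\M^{2m-1}$ at the spatial frequency $-n_2$, and sum in $\ld_1$, $\ld_2$ and $q$. This gives $O(N^{\gamma-2\s}\log N)$.

For (b), let $\ld_2$ be determined by the other variables and use $h(\ld_2)\les(N|q|)^{-1}$. Since $A\in\ell^1$, this gives $O(N^{-2\s}\log N)$.

For (c), let $\theta$ be determined by the other variables. By \eqref{B2}, $A(r,\theta)\les(N|q|)^{-1}$. Summing over $|r|<|q|\le N$ gives $O(N^{1-2\s-\gamma})=O(N^{-\s-\eps})$.

Since $\gamma-\s\le-\eps$, all three bounds are $O(N^{-\s-2\dl})$. This completes the proof of Proposition~\ref{prop:mult}.

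\appendix
\section{Proof of Theorem~\ref{th:ill}}\label{app}
As in Koch-Tzvetkov \cite{KT}, a low-frequency background changes the phase of a high-frequency wave. Here a small, concentrated background makes that phase almost discontinuous. Write $f(u)=\pm u^k$.

\smallskip\noindent\emph{The background.}
Fix a nonzero $\psi\ge0$ in $C_c^\infty((1,2))$. For $|x|\le\pi$, let
\[
\phi_j(x)=c_j\sum_{l=j}^{2j-1}2^{l/m}\psi(2^lx),
\]
where $c_j>0$ is chosen so that $k\int\phi_j^m\,dx=2\pi$. The summands have disjoint supports, so $c_j\sim j^{-1/m}$. Moreover,
\[
|\ft\phi_j(n)|\les c_j\sum_{l\ge0}2^{-ls_k}\jb{2^{-l}n}^{-2}\les c_j\jb n^{-s_k}.
\]
Thus $\phi_j\to0$ in $\FL^{s,\infty}$. Let
\[
E_j(x)=\exp\Big(\frac i2\int_{x-\pi}^xf'(\phi_j(x'))\,dx'\Big).
\]
These functions converge boundedly to $-1$ on $(0,\pi)$ and to $1$ on $(-\pi,0)$. The limit has no continuous representative, so Fatou's lemma gives $\|\ft E_j\|_{\ell^1}\to\infty$.

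We can therefore fix $\phi=\phi_j$ with $\|\phi\|_{\FL^{s,\infty}}\le\eta/2$, and a trigonometric polynomial $z_0$, such that
\begin{equation}\label{large}
\sup_n|\ft z_0(n)|\le\eta/4,\qquad\big|\mathbf P_0\big(z_0(\cdot-\pi)E_j\big)\big|\ge2/\eta .
\end{equation}
From now on constants may depend on $\phi$ and $z_0$, and the integer $N$ tends to infinity.

\smallskip\noindent\emph{An approximate solution.}
Let $u_\phi$ be the smooth local solution of \eqref{gbo} with datum $\phi$. The function
\[
z(y,x)=z_0(x-y)\exp\Big(\frac i2\int_{x-y}^xf'(\phi(x'))\,dx'\Big)
\]
solves $2(\partial_y+\partial_x)z=if'(\phi)z$. For $0\le t\le t_N=\pi/(2N)$, put
\[
u_{\rm ap}=u_\phi+2N^{-s}\operatorname{Re}\big(e^{i(Nx-N^2t)}z(2Nt,x)\big).
\]
For large $N$ we have $\|u_{\rm ap}(0)\|_{\FL^{s,\infty}}\le\eta$ and $\|\partial_x^lu_{\rm ap}\|_{L^\infty}\les_lN^l$.

Define $\|r\|_N^2=\|r\|_{L^2}^2+N^{-4}\|\partial_x^2r\|_{L^2}^2$. On positive frequencies $L=\partial_t-i\partial_x^2$, and the negative frequencies of $e^{iNx}z$ are smaller than any power of $N$. So in $Lu_{\rm ap}-\partial_xf(u_{\rm ap})$ the terms of order $N^{2-s}$ and $N^{1-s}$ cancel. Since $u_\phi(t)=\phi+O(1/N)$ in every $C^l$-norm, the other linear terms are $O(N^{-s})$. The terms of higher degree in $z$ are $O(N^{1-2s})$. Hence
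\[
\|Lu_{\rm ap}-\partial_xf(u_{\rm ap})\|_N\les N^{1-2s}.
\]

\smallskip\noindent\emph{The exact solution.}
Let $u$ solve \eqref{gbo} with datum $u_{\rm ap}(0)$, and let $r=u-u_{\rm ap}$. As long as $\|r\|_N\le N^{-1/2}$, the Gagliardo-Nirenberg inequality gives $\|r\|_{L^\infty}+N^{-1}\|\partial_xr\|_{L^\infty}\les1$. Write
\[
\partial_x\big(f(u)-f(u_{\rm ap})\big)=f'(u)\partial_xr+\big(f'(u)-f'(u_{\rm ap})\big)\partial_xu_{\rm ap}.
\]
This is $O(N\|r\|_N)$ in $L^2$. Its second derivative equals $f'(u)\partial_x^3r$ plus terms which are $O(N^3\|r\|_N)$ in $L^2$. Integrating the top term by parts, we get
\[
\frac d{dt}\|r\|_N^2\les N\|r\|_N^2+N^{1-2s}\|r\|_N .
\]
Gronwall's inequality gives $\|r\|_N\les N^{-2s}$ for $t\le t_N$. Since $s>\frac14$, this closes the bootstrap, and $u$ is smooth on $[0,t_N]$.

Finally, the $N$-th Fourier coefficient of $u(t_N)$ has modulus
\[
N^{-s}\big(|\mathbf P_0z(\pi,\cdot)|+o(1)\big).
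\]
By \eqref{large}, $\|u(t_N)\|_{\FL^{s,\infty}}\ge1/\eta$ for large $N$. This proves Theorem~\ref{th:ill}.\qed

\end{document}
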